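\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\WW}{\mathbf W}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Heleq}{\preccurlyeq}
\newcommand{\sort}{\mathbin{\triangleleft}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Closures of Ekedahl-Oort strata in the $\mathsf{GU}(a,b)$ Shimura variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
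\subjclass[2020]{11G18, 14G35, 20F55}

\begin{document}

\begin{abstract}
We determine the closure relations among the Ekedahl-Oort strata of $\mathsf{GU}(a,b)$ Shimura varieties at an inert prime. In signature $(q-2,2)$ they are given by two explicit inequalities, which proves a conjecture of Andrews, Bhamidipati, Fox, Goodson, Groen and Nair. In arbitrary signature we give a numerical criterion, and we show that for each $b$ a finite list of moves, independent of $a$, generates all the relations. The main tool is a fixed point criterion for He's order on a Coxeter group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about how the Ekedahl-Oort strata of a unitary Shimura variety fit together. Let $\M(a,b)$ be the fiber, at an inert prime $p$, of the unitary Shimura variety of signature $(a,b)$, and let $q=a+b$. Sorting the abelian varieties it parameterizes by their $p$-torsion divides $\M(a,b)$ into Ekedahl-Oort strata. These are indexed by permutations $\gamma_U$, one for each $b$-element subset $U$ of $\{1,\dots,q\}$. We write $\gamma_{U'}\Heleq\gamma_U$ when the stratum of $\gamma_{U'}$ lies in the closure of the stratum of $\gamma_U$, and we ask when this happens.

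An answer in principle is known \cite{Wed,PWZ,VW}: the relation $\Heleq$ is an order introduced by He \cite{He07}. Its definition asks whether one of $a!\,b!$ twisted conjugates of $\gamma_{U'}$ lies below $\gamma_U$ in the Bruhat order. This search is soon impractical, and it does not show how the answer depends on $q$, $U$ and $U'$.

For $b\leq1$ the strata form a chain, so the first real case is signature $(q-2,2)$. There Andrews, Bhamidipati, Fox, Goodson, Groen and Nair found relations that do not come from the Bruhat order \cite[Theorems 3.11 and 3.17]{ABF}. They conjectured that these, together with the Bruhat order, generate all relations \cite[Conjecture 3.23]{ABF}, and they confirmed this by computer for $q\leq 11$. Shimada \cite{Shi} described the closures of the strata contained in the supersingular locus, where only Bruhat relations occur. For general groups, the singularities of closed strata in codimension one are studied in \cite{KLR}, and algorithmically in \cite{KL}.

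We prove the conjecture, and we describe the closure relations in every signature.

First, in Section~\ref{sec:fixed}, we remove the search from the definition of He's order. Theorem~\ref{thm:fixed} shows that when a conjugating element exists there is a least one, and that repeated sorting finds it. This holds in any finite Coxeter group, so it applies to all the stratifications of \cite{PWZ,VW}.

Second, in Section~\ref{sec:ab}, we turn this into explicit inequalities for $\M(a,b)$ (Theorem~\ref{thm:ab}). They can be tested in $O(b^5)$ arithmetic operations, however large $a$ is.

Third, in Section~\ref{sec:two}, we solve the inequalities in signature $(q-2,2)$. For $1\leq u<v\leq q$, put
\begin{equation}\label{eq:XY}
\begin{aligned}
X(u,v)&=\begin{cases}\max\{u,\;2u+v-q-2\}&\text{if }2u<q+2,\\ u+q&\text{otherwise,}\end{cases}\\
Y(u,v)&=\begin{cases}\min\{v,\;u+2v-q-2\}&\text{if }2v>q+2,\\ v-q&\text{otherwise.}\end{cases}
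\end{aligned}
\end{equation}
Theorem~\ref{thm:two} states that
\[\gamma_{u',v'}\Heleq\gamma_{u,v}\quad\Longleftrightarrow\quad X(u',v')\leq X(u,v)\ \text{ and }\ Y(u',v')\leq Y(u,v),\]
and that \cite[Conjecture 3.23]{ABF} holds for all $q$.

Finally, in Section~\ref{sec:covers}, we prove that a statement of the same shape as the conjecture is true for every $b$. By Theorem~\ref{thm:covers}, the covering relations arise from finitely many translations of the tuple $U$, independent of $q$, each allowed on a region defined by linear inequalities and congruences. An example shows that congruences, which are absent for $b=2$, are needed for $b=3$.

\section{Background}\label{sec:background}

\subsection{Unitary Shimura Varieties}
Fix an imaginary quadratic field, an odd prime $p$ that is inert in it, and integers $a,b\geq1$ with sum $q$. As in \cite[Section 2.1]{ABF}, $\M(a,b)$ denotes the fiber at $p$ of Kottwitz's integral model of the $\mathsf{GU}(a,b)$ Shimura variety, with hyperspecial level at $p$. Two geometric points lie in the same \textbf{Ekedahl-Oort stratum} when their $p$-torsion group schemes are isomorphic, compatibly with the actions and polarizations.

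\subsection{Weyl Group Cosets}
Let $(W,S)$ be a finite Coxeter system, with length function $\ell$ and Bruhat order $\leq$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, and let ${}^JW$ be the set of shortest representatives of $W_J\backslash W$. We use the basic properties of the Bruhat order from \cite[Chapter 2]{BB}. In particular, $z\leq w$ exactly when $z$ is a subword of a given reduced word for $w$. Hence an element below an element of $W_J$ is itself in $W_J$.

For $\M(a,b)$ one takes $W=\Sym_q$ and $W_J=\Sym_b\times\Sym_a$, and writes $\WW(a,b)={}^JW$. Put $[m]=\{1,\dots,m\}$, with $[0]=\varnothing$. All intervals below are intervals of integers. For $U=\{u_1<\dots<u_b\}\subseteq[q]$, let $\gamma_U$ be the permutation that sends $u_i$ to $i$ and is increasing on $[q]\setminus U$. Then $\WW(a,b)$ consists of the $\gamma_U$, we have $\ell(\gamma_U)=\sum_i(u_i-i)$, and $\gamma_{U'}\leq\gamma_U$ if and only if $u_i'\leq u_i$ for all $i$ \cite[Section 3.1]{ABF}.

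For $x\in\Sym_q$ and $0\leq m,k\leq q$, write $x[m]$ for the image of $[m]$ and set
\[e_x(m,k)=\#\big(x[m]\setminus[k]\big),\qquad\text{so that}\qquad \#\big([k]\setminus x[m]\big)=e_x(m,k)+k-m.\]
By \cite[Theorem 2.1.5]{BB}, $x\leq x'$ if and only if $e_x\leq e_{x'}$ everywhere. Note that $e_{\mathrm{id}}(m,k)=\max\{0,m-k\}$, and that $x\in\Sym_b\times\Sym_a$ if and only if $e_x(b,b)=0$.

\subsection{The Closure Order}
\begin{definition}[{\cite{He07}, \cite[Definition 6.1]{PWZ}}]\label{def:He}
Let $J,J'\subseteq S$, and let $\psi:W_J\to W_{J'}$ be an isomorphism with $\psi(J)=J'$. For $w,w'\in{}^JW$, we write $w'\Heleq w$ if $hw'\psi(h)^{-1}\leq w$ for some $h\in W_J$.
\end{definition}

On $\WW(a,b)$ we always take $J'=J$ and $\psi(h)=\omega h\omega$, where $\omega$ reverses each of the intervals $[1,b]$ and $[b+1,q]$. Following \cite{ABF}, we call the resulting partial order the \textbf{Closure order}.

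\begin{theorem}[{\cite{Moo,VW}; see \cite[Section 3.3.1]{ABF}}]\label{thm:known}
The Ekedahl-Oort strata $\M(a,b)_w$ are indexed by $w\in\WW(a,b)$. The stratum $\M(a,b)_w$ is nonempty of pure dimension $\ell(w)$, and its closure is the union of the $\M(a,b)_{w'}$ with $w'\Heleq w$.
\end{theorem}

The following known consequence is used only in Section~\ref{sec:covers}.

\begin{lemma}\label{lem:graded}
In the Closure order, $w$ covers $w'$ if and only if $w'\Heleq w$ and $\ell(w')=\ell(w)-1$.
\end{lemma}
\begin{proof}
By \cite{Box,GK}, each stratum is the nonvanishing locus of a section of a line bundle on its closure. So the boundary of $\M(a,b)_w$ has pure dimension $\ell(w)-1$, and it is the union of the closures of the strata of that dimension which it contains.
\end{proof}

\section{The Closure Order as a Fixed Point Problem}\label{sec:fixed}

In this section we work in the generality of Definition~\ref{def:He}. We combine the downward Demazure operation (see \cite{He09}) with the classical construction of the least fixed point of a monotone map by iteration.

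\subsection{Sorting}
The next lemma is known, and we include its short proof.

\begin{lemma}\label{lem:sort}
For $x,w\in W$, the set $\{xz\mid z\leq w\}$ has a least element $x\sort w$. The map $x\mapsto x\sort w$ preserves the Bruhat order. If $w=t_1\cdots t_r$ is a reduced word, then $x\sort w=(\cdots(x\sort t_1)\cdots)\sort t_r$.
\end{lemma}
\begin{proof}
For $t\in S$, the element $x\sort t=\min\{x,xt\}$ is the shortest representative of $xW_{\{t\}}$. It depends monotonically on $x$ by \cite[Proposition 2.5.1]{BB}. So $x\leq x'$ implies both $x\sort t\leq x'$ and $x\sort t\leq x't$. By induction on $r$, the element $(\cdots(x\sort t_1)\cdots)\sort t_r$ lies below $xz$ for every subword $z$ of $t_1\cdots t_r$. It is itself of the form $xz$, and it is monotone in $x$.
\end{proof}

\subsection{The Least Witness}
Fix $w,w'\in{}^JW$. Call $y\in W_{J'}$ a \textbf{witness} if $\psi^{-1}(y)^{-1}w'y\leq w$. Thus $w'\Heleq w$ if and only if a witness exists. Define
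\[\Theta:W_{J'}\to W,\qquad \Theta(y)=\big(w'^{-1}\psi^{-1}(y)\big)\sort w.\]
Put $y_0=\mathrm{id}$, and put $y_{n+1}=\Theta(y_n)$ for as long as $y_n\in W_{J'}$.

\begin{theorem}\label{thm:fixed}
Let $L$ be the length of the longest element of $W_J$. Then $w'\Heleq w$ if and only if $y_0,\dots,y_{L+1}$ all lie in $W_{J'}$. In that case $y_L$ is fixed by $\Theta$, and it is the least witness in the Bruhat order.
\end{theorem}
\begin{proof}
Since $w'\in{}^JW$, a reduced word for $h\in W_J$ followed by one for $w'$ is reduced. Hence $h\mapsto hw'$ is monotone on $W_J$. Inversion and $\psi^{-1}$ are also monotone, so $\Theta$ is monotone by Lemma~\ref{lem:sort}. As $y_0\leq y_1$, we get $y_0\leq y_1\leq y_2\leq\cdots$.

An element $y\in W_{J'}$ is a witness exactly when $y=w'^{-1}\psi^{-1}(y)z$ for some $z\leq w$. So every fixed point of $\Theta$ is a witness, and every witness satisfies $\Theta(y)\leq y$.

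Let $y$ be a witness. If $y_n\leq y$, then $y_n\in W_{J'}$ and $y_{n+1}\leq\Theta(y)\leq y$. By induction, every $y_n$ lies in $W_{J'}$ and below $y$. Conversely, suppose that $y_0,\dots,y_{L+1}\in W_{J'}$. Their lengths lie in $[0,L]$, so two consecutive ones are equal, and the sequence is constant from there on. Thus $y_L$ is a fixed point and hence a witness. We have already seen that it lies below every witness.
\end{proof}

\begin{remark}
In $\Sym_q$, the operation $x\mapsto x\sort(k,k+1)$ puts two adjacent entries of the list $x(1),\dots,x(q)$ in increasing order. So Theorem~\ref{thm:fixed} decides a closure relation with $O(q^2)$ rounds of $O(q^2)$ comparisons.
\end{remark}

\section{Closure Relations for Signature \texorpdfstring{$(a,b)$}{(a,b)}}\label{sec:ab}

In this section we compute $\Theta$ in terms of the functions $e_x$. This lets us eliminate the factor $\Sym_a$ of $W_J$.

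\subsection{The Criterion}
For a $b$-element subset $U\subseteq[q]$ and $0\leq m\leq q$, put
\[\eta(m)=\#(U\cap[m]),\qquad \rho(m)=q-m+\eta(m).\]
The function $\rho$ decreases from $\rho(0)=q$ to $\rho(q)=b$ in steps of $0$ or $1$, and
\begin{equation}\label{eq:rho2}
\rho^2(m)=m+\eta(\rho(m))-\eta(m).
\end{equation}
Iterating $\rho^2$ is the numerical form of the ``moving up'' and ``moving down'' procedures of \cite[Section 4]{ABF}. For $0\leq i\leq b$ and $t\geq0$, define
\[\eta_t(i)=\eta(\rho^t(i)),\qquad \sigma_{-2}(i)=0,\qquad\sigma_{-1}(i)=i,\qquad \sigma_t(i)=\sigma_{t-2}(i)+\eta_t(i).\]
Throughout the paper, a prime marks the corresponding quantity for a second subset $U'$.

\begin{theorem}\label{thm:ab}
For a function $\epsilon:\{0,\dots,b\}^2\to\mathbb R$, consider the inequalities
\begin{equation}\label{eq:star}
\epsilon\big(b-\eta_t(i),\,b-\eta'_t(j)\big)+\sigma_t(i)\ \leq\ \epsilon(i,j)+\sigma'_t(j)\qquad(0\leq i,j\leq b,\ \ t\geq0).
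\end{equation}
The following are equivalent.
\begin{enumerate}
\item $\gamma_{U'}\Heleq\gamma_U$.
\item The inequalities \eqref{eq:star} hold with $\epsilon=e_\pi$ for some $\pi\in\Sym_b$.
\item The inequalities \eqref{eq:star} hold for some $\epsilon$ with $\epsilon(b,b)=0$ and $\epsilon(i,j)\geq\max\{0,i-j\}$ for all $i,j$.
\end{enumerate}
\end{theorem}

The proof rests on one lemma. Let $\Theta$ be the map attached to $w=\gamma_U$ and $w'=\gamma_{U'}$. Descriptions of Demazure operations by maxima and minima of rank functions are known in general (see \cite{Pfl}). The point here is that only two terms survive.

\begin{lemma}\label{lem:recursion}
For $y\in W_J$ and $0\leq m,k\leq q$,
\[e_{\Theta(y)}(m,k)=\max\Big\{e_y\big(b-\eta(m),b-\eta'(k)\big)+\eta(m)-\eta'(k),\ \ e_y\big(\rho(m),\rho'(k)\big)+m-k\Big\}.\]
\end{lemma}
\begin{proof}
Abbreviate $\eta=\eta(m)$, $\rho=\rho(m)$, $\eta'=\eta'(k)$ and $\rho'=\rho'(k)$. We have $w[m]=[\eta]\cup[b+1,b+m-\eta]$.

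We claim that the sets $z[m]$ with $z\leq w$ are exactly the $m$-element sets $Z$ with $[\eta]\subseteq Z\subseteq[b+m-\eta]$. For $z\leq w$, the two inclusions follow from $e_z\leq e_w$ at $(m,\eta)$ and at $(m,b+m-\eta)$. Conversely, such a set $Z$, listed in increasing order, is termwise at most $w[m]$. Let $z$ satisfy $z[m]=Z$ and be increasing on $[m]$ and on its complement. By \cite[Proposition 2.4.8]{BB}, $z$ lies below the shortest element of $w(\Sym_m\times\Sym_{q-m})$, and so $z\leq w$.

Let $x=w'^{-1}\omega y\omega$. Since $\Theta(y)$ is the least of the $xz$, the number $e_{\Theta(y)}(m,k)$ is the minimum of $\#(x(Z)\setminus[k])$ over these sets $Z$. Each $Z$ is obtained from $[b+m-\eta]$ by deleting $b-\eta$ elements larger than $\eta$. It is best to delete as many elements with image outside $[k]$ as possible. Therefore
\begin{equation}\label{eq:twoterms}
e_{\Theta(y)}(m,k)=\max\{e_x(\eta,k),\ e_x(b+m-\eta,k)-(b-\eta)\}.
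\end{equation}
Now $e_x(n,k)=\#(y\omega[n]\setminus\omega w'[k])$ for every $n$, and
\[\omega w'[k]=(b-\eta',b]\cup(\rho',q],\qquad \omega[\eta]=(b-\eta,b],\qquad\omega[b+m-\eta]=[b]\cup(\rho,q].\]
Since $y$ preserves $[b]$, taking complements gives
\begin{align*}
e_x(\eta,k)&=\#\big([b-\eta']\setminus y[b-\eta]\big)=e_y(b-\eta,b-\eta')+\eta-\eta',\\
e_x(b+m-\eta,k)&=b-\eta'+\#\big([\rho']\setminus y[\rho]\big)=b-\eta'+e_y(\rho,\rho')+\rho'-\rho.
\end{align*}
Substitute these into \eqref{eq:twoterms} and use $\rho'-\rho=m-k+\eta'-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Given $i$ and $j$, put $m_t=\rho^t(i)$, $k_t=\rho'^t(j)$ and $\Delta_t=\sigma_t(i)-\sigma'_t(j)$. Induction on $t$ shows that $m_t-k_t=\Delta_{t-1}-\Delta_{t-2}$. So Lemma~\ref{lem:recursion} gives, for $y\in W_J$ and $t\geq0$,
\begin{equation}\label{eq:step}
e_{\Theta(y)}(m_t,k_t)+\Delta_{t-2}=\max\Big\{e_y\big(b-\eta_t(i),b-\eta_t'(j)\big)+\Delta_t,\ \ e_y(m_{t+1},k_{t+1})+\Delta_{t-1}\Big\}.
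\end{equation}

Assume (1). By Theorem~\ref{thm:fixed}, $\Theta$ has a fixed point $y\in W_J$. For this $y$, Equation~\eqref{eq:step} shows that its left side is non-increasing in $t$, and hence at most its initial value $e_y(i,j)$. The first term of the maximum then gives \eqref{eq:star} for $\epsilon=e_\pi$, where $\pi$ is the restriction of $y$ to $[b]$. This proves (2), and (2) clearly implies (3).

Assume (3). We show by induction on $n$ that $y_n\in W_J$ and that $e_{y_n}\leq\epsilon$ on $\{0,\dots,b\}^2$. This holds for $n=0$. For $n\geq1$, apply \eqref{eq:step} with $y=y_{n-1-t}$ for $t=0,\dots,n-1$. It shows that $e_{y_n}(i,j)$ is the largest of the numbers
\[e_{y_{n-1-t}}\big(b-\eta_t(i),b-\eta'_t(j)\big)+\Delta_t\quad(0\leq t<n)\qquad\text{and}\qquad e_{\mathrm{id}}(m_n,k_n)+\Delta_{n-2}=\max\{\Delta_{n-2},\Delta_{n-1}\}.\]
Those of the first kind are at most $\epsilon(i,j)$, by the induction hypothesis and \eqref{eq:star}. Moreover $\Delta_{-1}=i-j\leq\epsilon(i,j)$, and $\Delta_t\leq\epsilon(i,j)$ for $t\geq0$ by \eqref{eq:star}, since $\epsilon\geq0$. Hence $e_{y_n}\leq\epsilon$. In particular $e_{y_n}(b,b)=0$, so $y_n\in W_J$. Now (1) follows from Theorem~\ref{thm:fixed}.
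\end{proof}

Taking $i=j=0$ in (2), we record that
\begin{equation}\label{eq:dominance}
\gamma_{U'}\Heleq\gamma_U\quad\Longrightarrow\quad\sigma_t(0)\leq\sigma_t'(0)\ \text{ for all }t\geq0.
\end{equation}

\subsection{Uniformity in \texorpdfstring{$q$}{q}}
Although \eqref{eq:star} involves every $t$, the number of inequalities that matter is bounded in terms of $b$.

\begin{corollary}\label{cor:uniform}
\leavevmode
\begin{enumerate}
\item Whether $\gamma_{U'}\Heleq\gamma_U$ can be decided from $q,U,U'$ in $O(b^5)$ arithmetic operations and comparisons.
\item For each $b$ one can compute a finite Boolean combination of linear inequalities and congruences in $q,u_1,\dots,u_b,u_1',\dots,u_b'$ that is equivalent to $\gamma_{U'}\Heleq\gamma_U$ for all $q$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $0\leq i\leq b$. We have $\rho^2(i)\geq b\geq i$, and $\rho$ is non-increasing. So $\rho^{2s}(i)$ is non-decreasing in $s$, and $\rho^{2s+1}(i)$ is non-increasing. Hence the pair $(\eta_{2s}(i),\eta_{2s+1}(i))$ changes at most $2b$ times. Call a maximal interval of values of $s$ on which it is constant a \emph{stretch}. By \eqref{eq:rho2}, each of $\rho^{2s}(i)$, $\rho^{2s+1}(i)$, $\sigma_{2s}(i)$ and $\sigma_{2s+1}(i)$ is an arithmetic progression on a stretch, with difference determined by the pair. A stretch ends when one of the first two progressions crosses an element of $U$, so its length is found by division with remainder.

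For (1), fix $i$, $j$ and the parity of $t$. The stretches of $(U,i)$ and $(U',j)$ divide the values of $t$ into $O(b)$ ranges. On a bounded range, \eqref{eq:star} holds if and only if it holds at both ends. On the unbounded range, it holds if and only if it holds at the first point and $\eta_t(i)\leq\eta'_t(j)$ there. Apart from these last comparisons, condition (3) of Theorem~\ref{thm:ab} is therefore a system of $O(b^3)$ bounds on differences of $(b+1)^2$ unknowns. The Bellman--Ford algorithm decides whether it has a solution in $O(b^5)$ steps \cite[Section 24.4]{CLRS}.

For (2), note that for fixed $b$ there are finitely many possible lists of values of the pair. Once such a list is chosen, the statement that given integers are the endpoints of the stretches is a system of linear inequalities in these integers, $q$ and the $u_k$. On each stretch, $\sigma_{2s}(i)$ and $\sigma_{2s+1}(i)$ are affine functions of $s$ and the endpoints. So condition (2) of Theorem~\ref{thm:ab} is a first-order formula over $(\mathbb Z,+,<,0,1)$. Presburger's theorem \cite[Section 3.2]{End} effectively converts any such formula into a Boolean combination of linear inequalities and congruences.
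\end{proof}

\section{Closure Relations for Signature \texorpdfstring{$(q-2,2)$}{(q-2,2)}}\label{sec:two}

In this section $b=2$, $U=\{u<v\}$ and $U'=\{u'<v'\}$. We put $Q=q+2$. We write $X,Y$ and $X',Y'$ for the values of the functions \eqref{eq:XY} at $(u,v)$ and at $(u',v')$. Observe that $X\leq q$ if and only if $2u<Q$, and that $Y>0$ if and only if $2v>Q$. Consider the two moves
\begin{align*}
(u,v)&\rightsquigarrow(u-2,v+1)&&\text{when }u\geq3,\ u+v\leq Q\text{ and }2v>Q,\tag{I}\\
(u,v)&\rightsquigarrow(u+1,v-2)&&\text{when }u+v>Q\text{ and }2u<q.\tag{II}
\end{align*}
With $(u,v)=(q+2-j,j-i)$, move (I) is part (2) of \cite[Theorems 3.11 and 3.17]{ABF}. With $(u,v)=(j,q+3-j+i)$, move (II) is part (1). So the equivalence of (1) and (3) below is \cite[Conjecture 3.23]{ABF}.

\begin{theorem}\label{thm:two}
For every $q\geq3$, the following are equivalent.
\begin{enumerate}
\item $\gamma_{u',v'}\Heleq\gamma_{u,v}$.
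\item $X'\leq X$ and $Y'\leq Y$.
\item One can pass from $(u,v)$ to $(u',v')$ by descending in the Bruhat order and applying moves \textup{(I)} and \textup{(II)}.
\end{enumerate}
\end{theorem}

We prove the three implications in separate propositions.

\subsection{Necessity of the Inequalities}
We interlace the orbits of $0$ and $1$ under $\rho^2$. Put
\[\xi_0=0,\qquad\xi_1=1,\qquad\xi_{n+2}=\rho^2(\xi_n),\qquad f_n=\eta(\xi_n),\qquad g_n=\eta(\rho(\xi_n)).\]
By \eqref{eq:rho2}, $\xi_{n+2}=\xi_n+g_n-f_n$. Since $\xi_2=2$ and $\rho^2$ increases in steps of $0$ or $1$, so does the sequence $\xi_n$. Hence $f_n$ increases from $0$ and $g_n$ decreases from $2$, both in steps of $0$ or $1$. Let $M$ be the first $n$ with $f_n>0$, and let $N$ be the first $n$ with $g_n<2$. Either may be infinite.

\begin{lemma}\label{lem:MN}
If $2u<Q$, then $M=X$; otherwise $M=\infty$ and $\xi_n=q+1-u$ for large $n$. If $2v>Q$, then $N=q+1-Y$; otherwise $N=\infty$ and $\xi_n=v$ for large $n$.
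\end{lemma}
\begin{proof}
Let $n_0=\min\{u,q+1-v\}$. For $m<n_0$ we have $\eta(m)=0$ and $\eta(\rho(m))=2$, so $\rho^2(m)=m+2$. Hence $\xi_n=n$ for $n\leq n_0+1$. In each case below we find $n_1>n_0$ such that $\rho^2(m)=m+1$ for $n_0\leq m<n_1$. It follows that $\xi_n$ first equals $n_1$ at $n=2n_1-n_0-1$, and that it stays there if $\rho^2(n_1)=n_1$.

First assume $u+v<Q$. Then $n_0=u$ and $2u<Q$, and $M=u=X$. Let $n_1=\min\{v,Q-v\}$. For $n_0\leq m<n_1$ we have $\eta(m)=1$ and $\eta(\rho(m))=2$, as required. If $2v>Q$, then $n_1=Q-v$ and $\rho(n_1)=v-1$. Thus $N=2(Q-v)-u-1=q+1-Y$. If $2v\leq Q$, then $n_1=v$ and $\rho(v)=Q-v\geq v$. Thus $\rho^2(v)=v$ and $N=\infty$.

Now assume $u+v\geq Q$. Then $n_0=q+1-v<u$ and $2v>Q$. As $\rho(n_0)=v-1$, we get $N=n_0=q+1-Y$. Let $n_1=\min\{u,q+1-u\}$. For $n_0\leq m<n_1$ we have $\eta(m)=0$ and $\eta(\rho(m))=1$, as required. If $2u<Q$, then $n_1=u$ and $M=2u-n_0-1=X$. If $2u\geq Q$, then $n_1=q+1-u<u$ and $\rho(n_1)=u-1$. Thus $\rho^2(n_1)=n_1$ and $M=\infty$.
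\end{proof}

\begin{proposition}\label{prop:necessary}
If $\gamma_{u',v'}\Heleq\gamma_{u,v}$, then $X'\leq X$ and $Y'\leq Y$.
\end{proposition}
\begin{proof}
Take $\pi\in\Sym_2$ as in Theorem~\ref{thm:ab}. Let $\theta$ stand for $f$ or for $g$, and let $D_n$ be the sum of the $\theta_k-\theta_k'$ over $0\leq k\leq n$ with $k\equiv n\pmod 2$. For $i\in\{0,1\}$ we have $f_{2s+i}=\eta_{2s}(i)$ and $g_{2s+i}=\eta_{2s+1}(i)$. So the cases $i=j=0$ and $i=j=1$ of \eqref{eq:star} read
\begin{equation}\label{eq:D}
D_n+e_\pi(2-\theta_n,2-\theta_n')\leq\begin{cases}0&\text{if $n$ is even,}\\ e_\pi(1,1)&\text{if $n$ is odd.}\end{cases}
\end{equation}

We claim that $M'\leq M$ and $N'\geq N$. If $M'>M$, take $\theta=f$ and $n=M$, so that $(\theta_n,\theta_n')=(1,0)$. If $N'<N$, take $\theta=g$ and $n=N'$, so that $(\theta_n,\theta'_n)=(2,1)$. In both cases $\theta_k=\theta_k'$ for $k<n$, and $\theta_{n+1}\geq1\geq\theta'_{n+1}$. Since $D_n=1$, Inequality~\eqref{eq:D} forces $n$ to be odd and $e_\pi(1,1)=1$. At the even index $n+1$ it says
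\[\theta_{n+1}-\theta'_{n+1}+e_\pi(2-\theta_{n+1},2-\theta'_{n+1})\leq0.\]
This requires $\theta_{n+1}=\theta'_{n+1}=1$ and then $e_\pi(1,1)=0$. This contradiction proves the claim.

We now apply Lemma~\ref{lem:MN}. If $M$ is finite, then $X'=M'\leq M=X$. If only $M'$ is finite, then $X'\leq q<X$. If both are infinite, then $f=f'=0$. For $\theta=g$ and even $n$ we get $\xi_{n+2}-\xi'_{n+2}=D_n\leq0$. For large $n$ this says $u'\leq u$, so $X'\leq X$.

Likewise, $Y'\leq Y$ if $N'$ is finite, and $Y'\leq0<Y$ if only $N$ is finite. If both are infinite, then $g=g'=2$. For $\theta=f$ and even $n$ we get $\xi'_{n+2}-\xi_{n+2}=D_n\leq0$. For large $n$ this says $v'\leq v$, so $Y'\leq Y$.
\end{proof}

\subsection{Chains of Moves}

\begin{proposition}\label{prop:chain}
In Theorem~\ref{thm:two}, \textup{(2)} implies \textup{(3)}.
\end{proposition}
\begin{proof}
If $u'\leq u$ and $v'\leq v$, the Bruhat order suffices.

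Suppose $v'>v$. If $2v\leq Q$, then $Y'\geq v'-q>Y$, which is excluded. So $2v'>2v>Q$. Since $Y'\leq Y\leq v<v'$, we obtain
\[u'+2v'-Q=Y'\leq\min\{v,\,u+2v-Q\}.\]
Thus $u_0=u'+2(v'-v)$ satisfies $u_0+v\leq Q$ and $u_0\leq u$. Descend from $(u,v)$ to $(u_0,v)$ in the Bruhat order. Move (I) applies to $(u_0-2k,v+k)$ for $0\leq k<v'-v$, and these moves end at $(u',v')$.

Suppose $u'>u$. If $2u'\geq Q$, then $X'=u'+q>X$, which is excluded. So $2u<2u'<Q$. Since $X\geq X'\geq u'>u$, we obtain
\[2u+v-Q=X\geq\max\{u',\,2u'+v'-Q\}.\]
Thus $v_0=v-2(u'-u)$ satisfies $u'+v_0\geq Q$ and $v_0\geq v'$. Move (II) applies to $(u+k,v-2k)$ for $0\leq k<u'-u$, because $u+v-k>u'+v_0$ and $2(u+k)\leq 2u'-2<q$. These moves end at $(u',v_0)$, which lies above $(u',v')$ in the Bruhat order.
\end{proof}

\subsection{The Moves are Closure Relations}
This step is \cite[Theorems 3.11 and 3.17]{ABF}. For completeness we give a short proof, which uses the transpositions found there. For any $b$, let $T_U=\omega\gamma_U$. Explicitly,
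\[T_U(u_i)=b+1-i,\qquad T_U(m)=q+1-m+\eta(m)\quad\text{for }m\notin U.\]

\begin{lemma}\label{lem:conj}
Let $b$ be arbitrary, and let $m<n$ with $m\notin U$ and $n\in U$. If $T_U\circ(m,n)=hT_{U'}h^{-1}$ for some $h\in W_J$, then $\gamma_{U'}\Heleq\gamma_U$.
\end{lemma}
\begin{proof}
The hypothesis says that $\psi(h)\gamma_{U'}h^{-1}=\gamma_U\circ(m,n)$. This lies below $\gamma_U$ because $\gamma_U(m)>\gamma_U(n)$. As $\psi$ is an involution, Definition~\ref{def:He} is satisfied by $\psi(h)$.
\end{proof}

\begin{proposition}\label{prop:moves}
If $(u,v)\rightsquigarrow(u',v')$ is a move \textup{(I)} or \textup{(II)}, then $\gamma_{u',v'}\Heleq\gamma_{u,v}$.
\end{proposition}
\begin{proof}
For (I), let $T=T_U\circ(u-2,u)$, $r=Q-v$ and $s=Q-u$, so that $3\leq u\leq r<v\leq s<q$. The permutations $T$ and $T_{U'}$ agree outside $[u-1,r]\cup[v,s+1]$. On this set they act by
\begin{align*}
T&:\ u-1\mapsto s\mapsto u+1\mapsto s-1\mapsto\cdots\mapsto r\mapsto v\mapsto1,&&u\leftrightarrow s+1,\\
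T_{U'}&:\ u-1\mapsto s+1\mapsto u\mapsto s\mapsto\cdots\mapsto r-1\mapsto v+1\mapsto1,&&r\leftrightarrow v.
\end{align*}
When $r=u$, the two paths are $u-1\mapsto v\mapsto 1$ and $u-1\mapsto v+1\mapsto1$.

For (II), let $r=q+3-v$, $s=q+1-u$ and $T=T_U\circ(s,v)$, so that $3\leq r\leq u$ and $u+1<s\leq v-2$. The permutations $T$ and $T_{U'}$ agree outside $[r,u+1]\cup[s,v]$. On this set they act by
\begin{align*}
T&:\ v-1\mapsto r\mapsto v-2\mapsto r+1\mapsto\cdots\mapsto s+1\mapsto u\mapsto2,&&v\mapsto u+1\mapsto s\mapsto1,\\
T_{U'}&:\ v-1\mapsto r+1\mapsto v-3\mapsto r+2\mapsto\cdots\mapsto s\mapsto u+1\mapsto2,&&v\mapsto r\mapsto v-2\mapsto1.
\end{align*}
When $r=u$, the paths on the left are $v-1\mapsto u\mapsto2$ and $v-1\mapsto u+1\mapsto2$.

In each case the two lines contain the same integers, and corresponding paths have the same length and the same endpoints. Let $h$ carry the second line to the first, term by term, and fix all other integers. Then $T=hT_{U'}h^{-1}$, and $h$ fixes $1$ and $2$. So Lemma~\ref{lem:conj} applies.
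\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Proposition~\ref{prop:necessary} shows that (1) implies (2), and Proposition~\ref{prop:chain} that (2) implies (3). By Proposition~\ref{prop:moves} and transitivity, (3) implies (1).
\end{proof}

Each move lowers the length by one. Together with the count of moves in \cite[Remark 3.24]{ABF}, this gives the Hasse diagram.

\begin{corollary}
The covering relations of the Closure order on $\WW(q-2,2)$ are the Bruhat covers and the moves \textup{(I)} and \textup{(II)}. Exactly $(\lceil q/2\rceil-2)^2$ of them are not Bruhat relations.
\end{corollary}

\section{Covering Relations for Signature \texorpdfstring{$(a,b)$}{(a,b)}}\label{sec:covers}

For $b=2$, a covering relation changes $(u,v)$ by one of the four vectors $(-1,0)$, $(0,-1)$, $(-2,1)$ and $(1,-2)$, whatever $q$ is. In this section we show that this finiteness holds for every $b$. We identify $U$ with the vector $(u_1,\dots,u_b)$.

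\subsection{Finitely Many Moves}

\begin{theorem}\label{thm:covers}
If $\gamma_U$ covers $\gamma_{U'}$ in the Closure order on $\WW(q-b,b)$, then $|u_j-u_j'|\leq52b^3$ for all $j$.

Consequently, for each $b$ one can compute a finite set $\mathcal D_b\subset\mathbb Z^b$, and for each $d\in\mathcal D_b$ a finite Boolean combination $P_d$ of linear inequalities and congruences in $(q,U)$, with the following property. For all $q$, the element $\gamma_U$ covers $\gamma_{U'}$ if and only if $d=U'-U$ lies in $\mathcal D_b$ and $P_d(q,U)$ holds.
\end{theorem}

The idea is to recover $U$, up to a bounded error, from the orbit of $0$ under $\rho$. We then write $\ell(\gamma_U)-\ell(\gamma_{U'})$, again up to a bounded error, as a sum of terms that are non-negative by \eqref{eq:dominance}. Put
\[x_s=\rho^{2s}(0),\qquad \bar x_s=\rho^{2s+1}(0),\qquad\alpha_s=\eta(x_s),\qquad\beta_s=\eta(\bar x_s).\]
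Then $x_0=0$, $\bar x_0=q$, and
\begin{equation}\label{eq:xs}
x_{s+1}=x_s+\beta_s-\alpha_s,\qquad\bar x_s=q-x_s+\alpha_s.
\end{equation}
Since $\rho^2$ is monotone, $x_s$ is non-decreasing, $\bar x_s$ is non-increasing, and $x_s\leq\bar x_s$. So $\alpha_s$ increases from $0$ and $\beta_s$ decreases from $b$. By \eqref{eq:xs} they have a common limit $\kappa$. Fix $n$ with $\alpha_n=\beta_n=\kappa$, and put
\[c=\bar x_n-x_n=q+\kappa-2x_n\geq0.\]
We write $\one_P$ for $1$ if $P$ holds and $0$ otherwise.

\begin{lemma}\label{lem:approx}
For $1\leq j\leq b$, the integer $u_j$ differs by at most $b$ from
\[\tilde u_j=\sum_{0\leq s<n}(\beta_s-\alpha_s)\big(\one_{\alpha_s<j}+\one_{\beta_s<j}\big)+c\,\one_{\kappa<j}.\]
Moreover, $\sum_j\tilde u_j=bq+b\kappa-c\kappa-\sum_{s<n}(\beta_s^2-\alpha_s^2)$.
\end{lemma}
\begin{proof}
Suppose $j\leq\kappa$, and let $r\geq1$ be the first index with $\alpha_r\geq j$. By \eqref{eq:xs}, $\tilde u_j=x_r$, while $x_r-b\leq x_{r-1}<u_j\leq x_r$.

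Suppose $j>\kappa$, and let $r\geq1$ be the first index with $\beta_r<j$. Then $\tilde u_j=2x_n-x_r+c=\bar x_r+\kappa-\alpha_r$, while $\bar x_r<u_j\leq\bar x_{r-1}\leq\bar x_r+b$. So both numbers lie in $[\bar x_r,\bar x_r+b]$.

Finally, $\sum_j\tilde u_j=\sum_{s<n}(\beta_s-\alpha_s)(2b-\alpha_s-\beta_s)+c(b-\kappa)$. The stated formula follows, because $\sum_{s<n}(\beta_s-\alpha_s)=x_n$ and $2x_n+c=q+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $\gamma_U$ cover $\gamma_{U'}$. By Lemma~\ref{lem:graded}, $\sum_j(u_j-u_j')=1$. Let $n\geq1$ be the least index with $\alpha_n=\beta_n$ and $\alpha_n'=\beta_n'$. Define
\begin{align*}
A_s&=\sum_{0\leq r<s}(\alpha'_r-\alpha_r),&\lambda_s&=(\alpha_s+\alpha_s')-(\alpha_{s-1}+\alpha'_{s-1}),\\
B_s&=\sum_{0\leq r<s}(\beta'_r-\beta_r),&\mu_s&=(\beta_{s-1}+\beta_{s-1}')-(\beta_s+\beta'_s),
\end{align*}
with $s\geq0$ on the left and $s\geq1$ on the right. We have $\lambda_s,\mu_s\geq0$ by monotonicity, and $A_s,B_s\geq0$ by \eqref{eq:dominance}. Letting $s$ grow, we see that $\kappa'\geq\kappa$. By \eqref{eq:xs},
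\begin{equation}\label{eq:BA}
2(B_n-A_n)=2(x_n'-x_n)=c-c'+\kappa'-\kappa.
\end{equation}
Summation by parts gives
\[\sum_{s<n}\big((\beta_s'^2-\beta_s^2)-(\alpha_s'^2-\alpha_s^2)\big)=\sum_{s=1}^n(\lambda_sA_s+\mu_sB_s)+(\kappa+\kappa')(B_n-A_n).\]
Combining this with Lemma~\ref{lem:approx} and \eqref{eq:BA}, we obtain
\[\sum_j(\tilde u_j-\tilde u'_j)=\sum_{s=1}^n(\lambda_sA_s+\mu_sB_s)+\frac{(\kappa'-\kappa)(c+c')}2+\frac{\kappa'^2-\kappa^2}2-b(\kappa'-\kappa).\]
The left side is at most $1+2b^2$. Therefore
\begin{equation}\label{eq:budget}
\sum_{s=1}^n(\lambda_sA_s+\mu_sB_s)+\frac{(\kappa'-\kappa)(c+c')}2\leq4b^2,
\end{equation}
and every term on the left is non-negative.

We claim that
\begin{equation}\label{eq:ends}
A_n+B_n\leq13b^2\qquad\text{and}\qquad\big|c\,\one_{\kappa<j}-c'\,\one_{\kappa'<j}\big|\leq8b^2.
\end{equation}
Suppose $\kappa=\kappa'$. Then $A_s$ is constant from the last $s$ with $\lambda_s>0$ onward, and it vanishes identically if there is no such $s$. The same holds for $B_s$ and $\mu_s$. So $A_n+B_n\leq4b^2$ by \eqref{eq:budget}, and $|c-c'|\leq8b^2$ by \eqref{eq:BA}. Suppose instead that $\kappa<\kappa'$. Then $c+c'\leq8b^2$ by \eqref{eq:budget}, so $|B_n-A_n|\leq5b^2$ by \eqref{eq:BA}. The minimality of $n$ gives $\lambda_n+\mu_n>0$, so $\min\{A_n,B_n\}\leq4b^2$. This proves \eqref{eq:ends}.

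The sequence $A_s$ is non-negative, starts at $0$, and changes slope only at indices with $\lambda_s>0$. So its total variation on $[0,n]$ is at most $2\sum_{s=1}^n\lambda_sA_s+A_n$, and likewise for $B_s$. Hence
\[\sum_{s<n}\big(|\alpha'_s-\alpha_s|+|\beta'_s-\beta_s|\big)\leq8b^2+13b^2=21b^2.\]
Thus the sums over $s$ defining $\tilde u_j$ and $\tilde u'_j$ differ in at most $21b^2$ terms, and every term lies in $[0,2b]$. With \eqref{eq:ends} and Lemma~\ref{lem:approx}, we conclude that
\[|u_j-u'_j|\leq42b^3+8b^2+2b\leq52b^3.\]

For the second statement, let $\mathcal D_b$ be the set of vectors with coordinate sum $-1$ whose entries are at most $52b^3$ in absolute value. Let $P_d$ say that $U+d$ is strictly increasing with entries in $[q]$, and that $\gamma_{U+d}\Heleq\gamma_U$. This condition has the required form by Corollary~\ref{cor:uniform}, and it describes the covers by Lemma~\ref{lem:graded}.
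\end{proof}

\subsection{Example: \texorpdfstring{$b=3$}{b=3}}
The following family shows that the congruences in Corollary~\ref{cor:uniform} and Theorem~\ref{thm:covers} cannot be omitted.

\begin{proposition}
Let $v\geq5$ and $q\geq2v+3$. Let $U=\{4,v,v+3\}$ and $U'=\{1,v+2,v+3\}$. Then $\gamma_{U'}\Heleq\gamma_U$ if and only if $v$ is odd.
\end{proposition}
\begin{proof}
For $m\leq v+3$ we have $\rho(m)\geq q-v\geq v+3$. So $\rho^2(m)=m+3-\eta(m)$, and this also equals $T_U^2(m)$ when $m\geq 1$ and $m\notin U$. The same holds for $U'$.

Let $v$ be even. The orbit of $0$ under $\rho^2$ begins $0,3,6,8,\dots,v,v+1$, where $\eta$ takes the values $0,0,1,\dots,1,2,2$. The orbit under $\rho'^2$ begins with the equally long sequence $0,3,5,\dots,v-1,v+1$, where $\eta'$ takes the values $0,1,\dots,1$. The first list of values has the larger sum. By \eqref{eq:dominance}, there is no closure relation.

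Let $v$ be odd, and put $T=T_U\circ(1,v)$. Write $\Rightarrow$ for two steps of a permutation. Then $T$ and $T_{U'}$ have the cycles
\begin{align*}
T&:\ 1\mapsto2\Rightarrow5\Rightarrow7\Rightarrow\cdots\Rightarrow v\Rightarrow4\mapsto3\Rightarrow6\Rightarrow8\Rightarrow\cdots\Rightarrow v+1\Rightarrow v+2\Rightarrow v+3\mapsto1,\\
T_{U'}&:\ 1\mapsto3\Rightarrow5\Rightarrow\cdots\Rightarrow v+2\mapsto2\Rightarrow4\Rightarrow\cdots\Rightarrow v+3\mapsto1.
\end{align*}
Both cycles return to $\{1,2,3\}$ after $1$, $v$ and $v+2$ steps, in this order. The remaining integers form the interval $[v+4,q-v]$, on which both permutations are $m\mapsto q+4-m$. So $T$ and $T_{U'}$ are conjugate under $W_J$, and Lemma~\ref{lem:conj} applies.
\end{proof}

\subsection{Concluding Remarks}
We have not tried to optimize the constant $52b^3$; for $b=2$ the true bound is $2$. For $b\geq3$, Theorem~\ref{thm:ab} decides every closure relation, and Theorem~\ref{thm:covers} reduces the list of moves to a finite computation for each $b$. We have not tabulated these lists.

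\end{document}
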